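\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\title{On the number of cycles in an $L$-cycle graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a finite set $L$ of integers, let $c(L,n)$ be the largest number of cycles in an $n$-vertex graph whose cycle lengths all lie in $L$. Gerbner, Keszegh, Palmer and Patk\'os proved that $c(L,n)=\Theta_L(n^{\lfloor k/\ell\rfloor})$, where $k$ is the maximum of $L$ and $2\ell$ is its least even member. We give a short, self-contained proof. A depth-first search tree and a random coloring show that every cycle is determined, up to boundedly many possibilities, by at most $k/\ell$ of its vertices.
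\end{abstract}

\section{Introduction}

This note is about counting cycles in a graph when only finitely many cycle lengths may occur. Graphs are finite, simple and undirected, and the \emph{length} of a path or cycle counts its edges. Given a finite set $L$ of integers, each at least $3$, an \emph{$L$-cycle graph} is a graph with no cycle whose length lies outside $L$. We write $c(L,n)$ for the largest number of cycles in such a graph on $n$ vertices.

The problem is of generalized Tur\'an type in the sense of Alon and Shikhelman \cite{AlSh}: one counts copies of some graphs while forbidding others. Gerbner, Gy\H ori, Methuku and Vizer \cite{GGMV} studied the case where finitely many cycle lengths are forbidden. Zhao and Wang \cite{ZW} obtained exact results when the only restriction is an upper bound on the cycle lengths.

The function $c(L,n)$ was introduced by Gerbner, Keszegh, Palmer and Patk\'os \cite{GKPP}. If $L$ has no even member, then every $2$-connected block is a cycle and $c(L,n)$ is linear in $n$. Their main theorem gives the order of magnitude for every other $L$.

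\begin{theorem}[Gerbner, Keszegh, Palmer and Patk\'os \cite{GKPP}]\label{thm:main}
If $k$ is the maximum of $L$ and $2\ell$ is its least even member, then
\[c(L,n)=\Theta_L\bigl(n^{\lfloor k/\ell\rfloor}\bigr).\]
\end{theorem}

The proof in \cite{GKPP} first obtains the exponent $\lceil k/\ell\rceil$ from a linear bound on the number of edges and an inductive bound on the number of short paths between two vertices. Most of the work lies in replacing the ceiling by the floor. For this, a second induction extracts Theta-graphs from large families of paths, and a rerouting argument finds on each long cycle a stretch that carries no large Theta-graph. Theorem~\ref{thm:main} can also be deduced from a later theorem of Liu \cite{Liu}, which determines the order of magnitude of subgraph counts in every hereditary class of bounded expansion. That route moves the difficulty into a much more general result.

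The proof given here reaches the floor directly. It needs no induction, edge count or rerouting, and it does not depend on whether $\ell$ divides $k$. It bounds each cycle length separately, with an explicit constant.

\begin{theorem}\label{thm:length}
Let $2\le \ell\le m\le k$. An $n$-vertex graph with no even cycle shorter than $2\ell$ and no cycle longer than $k$ has at most $k^{4m}n^{\lfloor m/\ell\rfloor}$ cycles of length $m$.
\end{theorem}

Several ingredients come from earlier work. The lower bound construction, and the plan of fixing a few places on a cycle and filling in short paths, are from \cite{GKPP}. Lemma~\ref{lem:color} is a variant of the bound on short paths due to Lam and Verstra\"ete \cite{LV}, and we prove it by the color-coding method of Alon, Yuster and Zwick \cite{AYZ}. Depth-first search is a standard tool for graphs without long cycles (see e.g.\ Birmel\'e \cite{Bi}), and Ne\v set\v ril and Ossona de Mendez \cite{NO} used rooted forests to count subgraphs of sparse graphs. The step that replaces the harder part of \cite{GKPP} is the choice of the sets $M$ and $X$ in Lemma~\ref{lem:tree}.

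\section{Undirected graphs}

The lower bound in Theorem~\ref{thm:main} comes from the following graph.

\begin{construction}[\cite{GKPP}]\label{cons}
Let $n\ge k$, $a=\lfloor k/\ell\rfloor$ and $r=\lfloor n/k\rfloor$. In a cycle of length $k$, choose $a$ edge-disjoint paths of length $\ell$. Replace each of them by a Theta-graph consisting of $r$ internally disjoint paths of length $\ell$ with the same two ends. This uses at most $rk\le n$ vertices; the remaining vertices are isolated.
\end{construction}

A cycle that uses two paths of one Theta-graph is their union, so it has length $2\ell$. Every other cycle goes once around the original cycle, so it has length $k$, and there are $r^a$ of these. Hence $c(L,n)\ge\lfloor n/k\rfloor^{\lfloor k/\ell\rfloor}$.

\medskip

For the upper bound, fix $\ell\ge2$. Say that a set $M$ of at least two vertices of a cycle $C$ \emph{pins} $C$ if it cuts $C$ into paths of length less than $\ell$. We show that a set pins few cycles, and then that few sets suffice to pin all cycles.

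\begin{lemma}\label{lem:color}
If $G$ has no even cycle shorter than $2\ell$, then any set $M$ pins at most $m^m$ cycles of length $m$ in $G$.
\end{lemma}

\begin{proof}
Color the vertices of $G$ independently and uniformly at random with the elements of $\mathbb Z_m$. Call a cycle \emph{good} if it can be written as $v_0v_1\dots v_{m-1}$, where $v_i$ has color $i$. Each cycle of length $m$ is good with probability at least $m^{-m}$. By taking expectations, it suffices to show that $M$ never pins two good cycles.

Suppose that it pins distinct good cycles $C=v_0\dots v_{m-1}$ and $C'=v'_0\dots v'_{m-1}$. Because of the colors, a common vertex has the same index in both. Take a vertex of $C$ that is not on $C'$, and let $v_i$ and $v_{i+j}$ be the nearest common vertices before and after it on $C$ (indices are modulo $m$). All vertices of $M$ are common, so $v_i\ne v_{i+j}$ and $2\le j<\ell$. The paths $v_i\dots v_{i+j}$ and $v'_i\dots v'_{i+j}$ then form a cycle of length $2j<2\ell$, a contradiction.
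\end{proof}

\begin{lemma}\label{lem:tree}
Let $\ell\le m\le k$, and let $G$ be an $n$-vertex graph with no cycle longer than $k$. There is a family of at most $k^{3m}n^{\lfloor m/\ell\rfloor}$ vertex sets such that every cycle of length $m$ in $G$ is pinned by one of them.
\end{lemma}

\begin{proof}
Fix a depth-first search tree in each component of $G$, and regard every vertex as its own ancestor and descendant. Two vertices are \emph{comparable} if one is an ancestor of the other. The basic property of these trees is that adjacent vertices of $G$ are comparable (see \cite[Section 1.5]{Di}). It has two consequences.
\begin{itemize}
\item[(i)] The depths of adjacent vertices differ by less than $k$. Otherwise the edge and the tree path between them would form a cycle longer than $k$.
\item[(ii)] Every path in $G$ has a \emph{top}, that is, a vertex that is an ancestor of all its vertices. Indeed, let $t$ be a vertex of least depth on the path. The path could leave the set of descendants of $t$ only by an edge to a proper ancestor of $t$, which has smaller depth.
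\end{itemize}

Let $C$ be a cycle of length $m$, and call a path on $\ell-1$ vertices of $C$, taken along $C$, a \emph{segment}. Define
\[
M=\{\text{tops of segments}\},\qquad
X=\{x\in M:\ x\text{ has no proper descendant in }M\}.
\]
The set $M$ meets every segment. As $m\ge\ell$, no single vertex does so. Thus $|M|\ge2$, and $M$ pins $C$. It remains to bound the number of sets $M$ that arise in this way.

First, $|X|\le m/\ell$. For each $x\in X$ choose a segment $S_x$ with top $x$. Distinct $x,y\in X$ are incomparable, so every descendant of $x$ is incomparable with every descendant of $y$. Hence $S_x$ and $S_y$ are disjoint and no edge joins them. Extending each $S_x$ by the next vertex in a fixed direction around $C$ therefore gives $|X|$ disjoint sets of $\ell$ vertices of $C$.

Second, $X$ nearly determines $M$. Every $v\in M$ is an ancestor of some $x\in X$. These two vertices are joined along $C$ by fewer than $k$ edges, so by (i) their depths differ by less than $k^2$. Since $x$ has at most one ancestor of each depth, $M$ lies in a set of at most $k^2|X|\le k^3$ vertices that depends only on $X$.

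Listing elements with repetitions allowed, we get at most $n^{\lfloor m/\ell\rfloor}$ choices for $X$, and then at most $(k^3)^m$ choices for $M$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:length}]
Theorem~\ref{thm:length} follows by multiplying the bounds of the two lemmas, since $m^m\le k^m$.

An $L$-cycle graph has no even cycle shorter than $2\ell$ and no cycle longer than $k$, so Theorem~\ref{thm:length} applies to every $m\in L$ with $m\ge\ell$. A cycle of length $m<\ell$ is pinned by any two of its vertices, so by Lemma~\ref{lem:color} there are at most $m^mn^2$ such cycles. As $k\ge2\ell$, we have $\lfloor k/\ell\rfloor\ge2$. Summing over $m\in L$ and using Construction~\ref{cons}, we obtain for all $n\ge k$
\[
\lfloor n/k\rfloor^{\lfloor k/\ell\rfloor}\le c(L,n)\le |L|\,k^{4k}\,n^{\lfloor k/\ell\rfloor}.\qedhere
\]
\end{proof}

\section{Final remarks and open problems}

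Each restriction on the cycle lengths was used once: the absence of short even cycles in Lemma~\ref{lem:color}, and the absence of long cycles in (i). The second restriction can be traded for a bound on a weak coloring number in the sense of Kierstead and Yang \cite{KY}. Given a linear order on $V(G)$, let $R(x)$ be the set of vertices $y$ such that some path of length at most $2\ell-3$ from $x$ to $y$ has $y$ as its smallest vertex.

\begin{prop}\label{prop:weak}
Let $m\ge\ell\ge2$, and let $G$ be an $n$-vertex graph with no even cycle shorter than $2\ell$. If $V(G)$ has an order with $|R(x)|\le w$ for all $x$, then $G$ has at most $(m^2w)^mn^{\lfloor m/\ell\rfloor}$ cycles of length $m$.
\end{prop}

\begin{proof}
For a cycle $C$ of length $m$, let the top of a segment now be its smallest vertex. As before, the set $M$ of tops pins $C$. Go through the segments in non-increasing order of their tops, and keep a segment unless it meets or is adjacent to one kept earlier. At most $m/\ell$ segments are kept; let $X$ be the set of their tops. A discarded segment $S$ meets or is adjacent to an earlier kept segment, with top $x\in X$, say. Together they span a connected graph on at most $2\ell-2$ vertices whose smallest vertex is the top of $S$. So the top of $S$ is in $R(x)$. Since also $x\in R(x)$, we get $M\subseteq\bigcup_{x\in X}R(x)$. This leaves at most $(mw)^mn^{\lfloor m/\ell\rfloor}$ choices for $M$, and Lemma~\ref{lem:color} finishes the proof.
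\end{proof}

In a class of bounded expansion, such as the class of planar graphs, every graph has such an order with $w$ depending only on the class and on $\ell$ \cite{KY,Zhu}. Hence a planar graph with no even cycle shorter than $2\ell$ has $O_m(n^{\lfloor m/\ell\rfloor})$ cycles of length $m\ge\ell$. This bound was conjectured by Gy\H ori, Paulos, Salia, Tompkins and Zamora \cite{GPSTZ}, and it also follows from Liu's theorem \cite{Liu}.

The constants in our upper and lower bounds are far apart, so the argument does not answer the question in \cite{GKPP} about the asymptotics of $c(L,n)$. The separate results of \cite{GKPP} on directed graphs are not treated here.

\begin{thebibliography}{99}

\bibitem{AlSh}
N.~Alon and C.~Shikhelman.
\newblock Many $T$ copies in $H$-free graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 121:146--172, 2016.

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
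\newblock Color-coding.
\newblock {\em Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{Bi}
E.~Birmel\'e.
\newblock Tree-width and circumference of graphs.
\newblock {\em Journal of Graph Theory}, 43(1):24--25, 2003.

\bibitem{Di}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, fourth edition, 2010.

\bibitem{GGMV}
D.~Gerbner, E.~Gy\H ori, A.~Methuku, and M.~Vizer.
\newblock Generalized Tur\'an problems for even cycles.
\newblock arXiv:1712.07079.

\bibitem{GKPP}
D.~Gerbner, B.~Keszegh, C.~Palmer, and B.~Patk\'os.
\newblock On the number of cycles in a graph with restricted cycle lengths.
\newblock {\em SIAM Journal on Discrete Mathematics}, 32(1):266--279, 2018. arXiv:1610.03476.

\bibitem{GPSTZ}
E.~Gy\H ori, A.~Paulos, N.~Salia, C.~Tompkins, and O.~Zamora.
\newblock Generalized planar Tur\'an numbers.
\newblock arXiv:2002.04579.

\bibitem{KY}
H.~A. Kierstead and D.~Yang.
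\newblock Orderings on graphs and game coloring number.
\newblock {\em Order}, 20:255--264, 2003.

\bibitem{LV}
T.~Lam and J.~Verstra\"ete.
\newblock A note on graphs without short even cycles.
\newblock {\em Electronic Journal of Combinatorics}, 12:N5, 2005.

\bibitem{Liu}
C.-H. Liu.
\newblock Homomorphism counts in robustly sparse graphs.
\newblock arXiv:2107.00874.

\bibitem{NO}
J.~Ne\v set\v ril and P.~Ossona de Mendez.
\newblock How many $F$'s are there in $G$?
\newblock {\em European Journal of Combinatorics}, 32(7):1126--1141, 2011.

\bibitem{ZW}
X.~Zhao and Y.~Wang.
\newblock Counting cycles in graphs with bounded circumference.
\newblock arXiv:2607.10779.

\bibitem{Zhu}
X.~Zhu.
\newblock Colouring graphs with bounded generalized colouring number.
\newblock {\em Discrete Mathematics}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
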